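\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\XX}{{\cal X}}
\newcommand{\qed}{\qquad $ \Box $}

\title{On the Number of Nodes of an Octic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Miyaoka~\cite{Mi} proved in 1984 that a complex octic surface with
rational double points has at most $174$ of them.
The purpose of this note is to show that this bound is not attained
and can be lowered by two.

\begin{thm}
\label{main}
Let $X\subset\PP^3$ be a complex surface of degree~$8$ whose singularities
are rational double points. Then $X$ has at most $172$ singular points.
In particular, there is no nodal octic with $173$ or $174$ nodes.
\end{thm}

Section~1 recalls the problem and the earlier results.
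In section~2 we strengthen the Bogomolov--Miyaoka--Yau (BMY) inequality
for surfaces carrying twisted quadratic differentials, deduce
Theorem~\ref{main}, and apply the same argument to other nodal surfaces.

\medskip
\noindent
{\bf 1. Nodal surfaces and Miyaoka's bound.}
A complex surface is called {\it nodal\/} if all its singularities
are nodes, that is, points of type~$A_1$.
A classical problem asks for the largest number $\mu(d)$ of nodes
on a nodal surface of degree~$d$ in~$\PP^3$.

The Cayley cubic and the Kummer quartics realize $\mu(3)=4$ and $\mu(4)=16$.
Beauville~\cite{Be} proved that $\mu(5)=31$.
The equality $\mu(6)=65$ combines an example of Barth~\cite{Ba}
with a theorem of Jaffe and Ruberman~\cite{JR}.
The last two upper bounds rely on the binary code of even sets of nodes.

In degree~$8$, Endra\ss~\cite{En} constructed a surface with $168$ nodes.
Varchenko's spectral bound~\cite{Va} gives $\mu(8)\le 180$, and
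Miyaoka's bound
$$
\mu(d)\le\frac49\,d(d-1)^2
$$
gives $\mu(8)\le174$. As far as we know, the latter has remained
the best published estimate. By Theorem~\ref{main},
$$
168\le\mu(8)\le172.
$$
This settles the question whether Miyaoka's value is the maximum for octics.
It does not determine~$\mu(8)$: we leave open the existence of octics
with $169$, $170$, $171$ or $172$ nodes.

Let us recall where Miyaoka's bound comes from.
Let $X$ be a projective surface with at most rational double points
and with ample canonical class~$K$.
Near a singular point~$p$ it is a quotient $\CC^2/G_p$ by a finite group
$G_p\subset SL_2(\CC)$. These charts define an {\it orbifold\/}~$\XX$,
that is, a smooth Deligne--Mumford stack with coarse space~$X$.
Every Weil divisor $D$ on~$X$ gives a line bundle $\OO(D)$ on~$\XX$.
A section of a vector bundle on~$\XX$ is the same thing as a section
over the smooth locus of~$X$.

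The cotangent bundle $\Omega$ of~$\XX$ has Chern numbers $c_1^2=K^2$ and
\begin{equation}
\label{euler}
c_2=e=e(\widetilde X)-\sum_p\Bigl(\nu_p+1-\frac1{|G_p|}\Bigr),
\end{equation}
where $\widetilde X$ is the minimal resolution and $\nu_p$ is the number
of exceptional curves over~$p$.
The orbifold BMY inequality~\cite{Mi} states that the {\it defect}
$$
\Delta=3e-K^2
$$
is non-negative. Each node lowers the defect by~$9/2$,
and this gives the bound above.

Our proof compares two facts.
By the Riemann--Roch theorem, an octic with $173$ or more singular points
carries quadratic differentials vanishing along a quadric section.
On the other hand, such differentials force the defect to be larger
than this number of singular points permits.

The idea that nodes produce symmetric differentials is due to
Bogomolov and de~Oliveira~\cite{BO}; see also~\cite{BTV}
for exact computations in low symmetric powers.
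For the second fact we enlarge the Higgs bundle $\Omega\oplus\OO$,
which Simpson~\cite{Si} introduced to prove the BMY inequality.

\medskip
\noindent
{\bf 2. Quadratic differentials and the BMY inequality.}
We keep the notation $X$, $\XX$, $K$, $\Omega$, $e$, $\Delta$
and use the following known results.
\begin{itemize}
\item[i)] The bundle $\Omega$ is slope semistable with respect to~$K$
  (Enoki~\cite{Eno}; see also~\cite{Gu}).
  In characteristic zero, slope semistability is preserved by symmetric
  powers and by pull-back under finite surjective morphisms of normal
  projective varieties~\cite[\S3.2]{HL}.
\item[ii)] There is a finite flat surjective morphism $\gamma:Y\to\XX$,
  where $Y$ is a smooth connected projective surface
  (Kresch and Vistoli~\cite{KV}). Their theorem applies because $X$
  is projective and $\XX$ is the quotient of its frame bundle by~$GL_2$.
\item[iii)] A {\it Higgs bundle\/} on~$Y$ is a vector bundle $M$ with a map
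  $\theta:M\to M\otimes\Omega_Y$ such that $\theta\wedge\theta=0$.
  It is {\it semistable\/} with respect to an ample class if no non-zero
  $\theta$-invariant subsheaf has larger slope than~$M$.
  A semistable Higgs bundle of rank~$n$ satisfies Bogomolov's inequality
  \begin{equation}
  \label{bog}
  2n\,{\rm ch}_2(M)\le c_1(M)^2
  \end{equation}
  (Simpson~\cite{Si}; see~\cite{La} for an algebraic proof
  in the semistable case).
\item[iv)] For a vector bundle $E$ on~$\XX$, the Riemann--Roch
  formula~\cite{Ka,Bl} reads
  \begin{equation}
  \label{rr}
  \chi(E)=\int_{\XX}{\rm ch}(E)\,{\rm td}(\XX)
  +\sum_p\frac1{|G_p|}\sum_{g\in G_p,\ g\ne1}
  \frac{{\rm tr}(g\,|\,E_p)}{\det(1-g)}.
  \end{equation}
\end{itemize}

\begin{thm}
\label{ineq}
Let $X$ be a projective surface with at most rational double points
and ample canonical class~$K$. Let $D$ be a Weil divisor on~$X$ with
$K\cdot(3D-K)\ge0$. If there is an injective map of sheaves
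$\OO(D)^{\oplus r}\to S^2\Omega$ on~$\XX$, where $1\le r\le3$, then
\begin{equation}
\label{bmy}
\Delta\ge\frac{r}{2(r+3)}\,(3D-K)^2.
\end{equation}
\end{thm}

\noindent
{\it Proof.}
Choose $\gamma:Y\to\XX$ as in~ii) and polarize $Y$ by the ample
class~$\gamma^*K$. We normalize degrees of sheaves on~$Y$ by setting
$$
\deg F=\frac{c_1(F)\cdot\gamma^*K}{(\gamma^*K)^2}.
$$
Put $W=\gamma^*\Omega$, $L=\gamma^*\OO(D)$ and $\delta=\deg L$.
The given map pulls back to an injection $j:L^{\oplus r}\to S^2W$.
By~i), the bundles $W$ and $S^2W$ are semistable, of slopes $1/2$
and~$1$ respectively. Together with the assumption on~$D$, this gives
\begin{equation}
\label{delta}
\frac13\le\delta\le1.
\end{equation}
The differential $d\gamma:W\to\Omega_Y$ is an isomorphism
at a general point of~$Y$.

Consider the bundle
$$
M=M_2\oplus M_1\oplus M_0,\qquad
M_2=L^{\oplus r},\quad M_1=W,\quad M_0=\OO_Y.
$$
Define $\theta$ on~$M_2$ as the composition
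$$
L^{\oplus r}\stackrel{j}{\longrightarrow}S^2W\subset W\otimes W
\stackrel{1\otimes d\gamma}{\longrightarrow}M_1\otimes\Omega_Y,
$$
on~$M_1$ as $d\gamma:W\to M_0\otimes\Omega_Y$, and on~$M_0$ as zero.
The only component of $\theta\wedge\theta$ to be checked
is the map $M_2\to\Lambda^2\Omega_Y$.
It factors through the antisymmetrization $W\otimes W\to\Lambda^2W$,
and so it vanishes because $j$ takes values in symmetric tensors.
Thus $(M,\theta)$ is a Higgs bundle.

We claim that it is semistable. Set
$$
m_s=\frac{1+s\delta}{3+s},\qquad 0\le s\le r,
$$
so that the slope of~$M$ is~$m_r$.
The number $m_s$ is the mean of $1/3$ and~$\delta$ with weights $3$ and~$s$.
Hence $1/3=m_0\le m_1\le\dots\le m_r$ by~(\ref{delta}).

Suppose that the claim fails, and let $F\subset M$ be the maximal
destabilizing $\theta$-invariant subsheaf.
For $t\in\CC^*$, the automorphism of~$M$ acting on $M_i$ by~$t^i$
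conjugates $\theta$ to a non-zero multiple of itself.
It therefore permutes the $\theta$-invariant subsheaves
and preserves~$F$ by uniqueness. It follows that
$F=F_2\oplus F_1\oplus F_0$ with $F_i\subset M_i$.
Let $r_i$ be the rank of~$F_i$. Since each $M_i$ is semistable,
$$
\deg F_2\le r_2\delta,\qquad \deg F_1\le r_1/2,\qquad \deg F_0\le0.
$$
At a general point of~$Y$, the $\theta$-invariance of~$F$ gives
$$
j(F_2)\subset(F_1\otimes W)\cap S^2W=S^2F_1.
$$
So $r_2=0$ if $r_1=0$, and $r_2\le1$ if $r_1=1$.
Invariance also shows that $r_0=1$ if $r_1>0$.
As $F\ne0$, we have $r_0=1$ in all cases.
The slope of~$F$ is therefore bounded above as follows:
$$
\begin{array}{c|cccc}
(r_1,r_2)&(0,0)&(1,0)&(1,1)&(2,s),\ s\le r\\ \hline
\mbox{bound}&0&1/4&(1+2\delta)/6&m_s
\end{array}
$$
The inequality $(1+2\delta)/6\le m_1$ is equivalent to $\delta\le1$.
Thus none of these bounds exceeds~$m_r$, a contradiction.
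This proves the claim.

Now apply~(\ref{bog}) to~$M$ and divide by the degree of~$\gamma$.
We get
$$
(r+3)(K^2-2e+rD^2)\le(K+rD)^2,
$$
that is,
$$
2(r+3)e\ge(r+2)K^2-2r\,K\cdot D+3rD^2.
$$
Multiplying by~$3$ and subtracting $2(r+3)K^2$ from both sides
gives $2(r+3)\Delta\ge r(3D-K)^2$, which is~(\ref{bmy}).\qed

\medskip
To use Theorem~\ref{ineq} we need a supply of quadratic differentials.
Assume that $K\sim2B$ for a Cartier divisor~$B$, and put
$$
E=S^2\Omega\otimes\OO(-B)\cong{\rm End}_0(\Omega)\otimes\OO(B),
$$
where ${\rm End}_0$ denotes the bundle of trace-free endomorphisms.
Then $E^\vee\otimes\OO(K)\cong E$. Serre duality gives $h^2(E)=h^0(E)$,
whence
\begin{equation}
\label{half}
2h^0(E)\ge\chi(E).
\end{equation}
Since ${\rm ch}({\rm End}_0(\Omega))=3+(K^2-4e)$,
the integral in~(\ref{rr}) equals
$$
3\Bigl(\frac{K^2+e}{12}-\frac{K^2}8\Bigr)+K^2-4e
=-\frac38K^2-\frac54\Delta.
$$
The groups $G_p$ act trivially on the fibres of~$\OO(B)$,
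because $B$ is Cartier.
At a node, the element $-1$ acts trivially on~$E_p$,
so the local term in~(\ref{rr}) is $\frac12\cdot\frac34=\frac38$.
At a point of type~$A_2$, each non-trivial element of~$G_p$ acts on~$E_p$
with the three cube roots of unity as eigenvalues, so the local term is zero.
Consequently, if $X$ has $\mu$ nodes and all its other singular points
are of type~$A_2$, then
\begin{equation}
\label{chi}
\chi(E)=\frac38(\mu-K^2)-\frac54\Delta.
\end{equation}

\smallskip
\noindent
{\it Proof of Theorem\/}~\ref{main}.
Let $H$ be a plane section of the octic~$X$. Then $H^2=8$, $K\sim4H$,
$K^2=128$ and $\chi(\OO_X)=36$.
Noether's formula gives $e(\widetilde X)=304$, and by~(\ref{euler}),
$$
\Delta=784-3\sum_p\Bigl(\nu_p+1-\frac1{|G_p|}\Bigr).
$$
The amount subtracted is $9/2$ for a node, $8$ for a point of type~$A_2$,
and at least $45/4$ for any other rational double point.

Suppose that $X$ has at least $173$ singular points. Then
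\begin{equation}
\label{small}
0\le\Delta\le784-\frac92\cdot173=\frac{11}2.
\end{equation}
Both $2(8-9/2)$ and $45/4-9/2$ exceed $11/2$.
Hence at most one singular point is not a node,
and such a point must be of type~$A_2$.
Formula~(\ref{chi}) thus applies with $B=2H$ and $\mu\ge172$, and gives
$$
\chi(E)\ge\frac38(172-128)-\frac54\cdot\frac{11}2>9.
$$
By~(\ref{half}), the bundle $E=S^2\Omega\otimes\OO(-2H)$ has two sections
$s_1$, $s_2$ that are linearly independent over~$\CC$.

Assume first that $s_1$ and $s_2$ are linearly independent
at a general point of~$X$.
Then they define an injection $\OO(2H)^{\oplus2}\to S^2\Omega$.
Theorem~\ref{ineq} with $D=2H$ and $r=2$ yields
$$
\Delta\ge\frac15\,(2H)^2=\frac{32}5,
$$
contrary to~(\ref{small}).

Otherwise $s_2=\varphi s_1$ for a non-constant rational function~$\varphi$.
Let $A$ be the divisor of poles of~$\varphi$.
Since $s_2$ is regular, $s_1$ vanishes along~$A$, with multiplicities,
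and defines an injection $\OO(2H+A)\to S^2\Omega$.
The divisor of zeros of~$\varphi$ is linearly equivalent to~$A$
and has no common component with it, so $A^2\ge0$.
Moreover, $H\cdot A\ge2$. Indeed, if $H\cdot A=1$, the level curves
of~$\varphi$ would be lines covering~$X$, whereas $X$ is of general type.
Theorem~\ref{ineq} with $D=2H+A$ and $r=1$ now yields
$$
\Delta\ge\frac18\,(2H+3A)^2
=\frac{32+12\,H\cdot A+9A^2}8\ge7.
$$
This again contradicts~(\ref{small}), and the theorem follows.\qed

\medskip
The argument is not confined to surfaces in~$\PP^3$.
For a nodal surface with $\mu$ nodes, Noether's formula
and~(\ref{euler}) give
\begin{equation}
\label{noether}
\mu=8\chi(\OO_X)-\frac89K^2-\frac29\Delta.
\end{equation}
Miyaoka's inequality thus reads $\mu\le8\chi(\OO_X)-\frac89K^2$.
The coefficient $\frac89$ can be increased when the canonical class
is even and $K^2$ is not too large.

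\begin{cor}
Let $X$ be a projective nodal surface with $\mu$ nodes whose canonical class
is twice an ample Cartier divisor. If $K^2\le4\chi(\OO_X)$, then
$$
\mu\le8\chi(\OO_X)-\frac{43}{48}K^2.
$$
\end{cor}

\noindent
{\it Proof.}
By~(\ref{noether}), the assertion is equivalent to $\Delta\ge K^2/32$.
If it fails, then $\Delta<K^2/32$ and
$\mu>2K^2-\frac{43}{48}K^2=\frac{53}{48}K^2$. Hence, by~(\ref{chi}),
$$
\chi(E)>\frac38\cdot\frac5{48}K^2-\frac54\cdot\frac1{32}K^2=0.
$$
So $E$ has a non-zero section. Theorem~\ref{ineq} with $D=B$ and $r=1$
gives $\Delta\ge B^2/8=K^2/32$, a contradiction.\qed

\medskip
\noindent
{\bf Remarks}

\noindent
$1^\circ$ For $r=1$ the constant in~(\ref{bmy}) is optimal.
On a product of two curves of genus at least~$2$,
the canonical bundle is a direct summand of~$S^2\Omega$.
With $D=K$, both sides of~(\ref{bmy}) equal~$K^2/2$.

\smallskip
\noindent
$2^\circ$ A nodal octic with $172$ nodes would have $\Delta=10$
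and $\chi(E)=4$. It would still carry two independent sections of~$E$,
but the resulting estimate $\Delta\ge32/5$ does not exclude it.

\end{document}
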